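# Unbiased Kernel Ridge Regression and the Tight Kernel Query Complexity of Prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a logarithmic factor, how many kernel evaluations are needed to train a predictor as good as kernel ridge regression (KRR). Let $n$ be the number of points and $d$ the effective statistical dimension. Our main algorithm reads $O(nd\log n)$ kernel entries in expectation. It returns the *exact* KRR solution for labels perturbed by centered noise, whose variance in every direction is at most the mean squared training residual. At higher accuracy it attains $1+\varepsilon$ times the statistical risk of KRR with $\tilde O(nd/\sqrt\varepsilon)$ queries, improving on the $\tilde O(nd/\varepsilon)$ of the Nyström method. It attains $1+\varepsilon$ times the optimal objective value with $\tilde O(nd+d^{3/2}\sqrt{n/\varepsilon})$ queries. We prove matching lower bounds against all adaptive algorithms. This settles both questions on KRR left open by Fernández, Woodruff and Yasuda, and the question of El Alaoui and Mahoney under its original risk criterion. We also find the minimax rate of kernel regression under a query budget. In particular, the rate $n^{-1/2}$ requires $\Omega(n^{3/2})$ kernel evaluations.

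## 1 Introduction

Kernel ridge regression is a basic method of nonparametric learning, and it also computes the posterior mean of a Gaussian process. It sees the data only through the $n\times n$ kernel matrix $K$. Since $K$ is too large to compute for big data sets, much work has gone into algorithms that read a small part of it.

The strongest general guarantees come from the Nyström method, which replaces $K$ by a low-rank approximation built from a few columns [Bac13, EM15, RCR15, MM17]. We ask whether its number of kernel evaluations is necessary when the goal is to predict well. Its dependence on the effective dimension turns out to be necessary, while its dependence on the accuracy can be improved.

### 1.1 Previous work on kernel query complexity

Write $d_\mu=\operatorname{tr}K(K+\mu I)^{-1}$, let $\lambda$ be the regularization parameter, and let $d=d_\lambda$. Following Bach [Bac13], El Alaoui and Mahoney [EM15] showed that $\tilde O(d_{\varepsilon\lambda})\le\tilde O(d/\varepsilon)$ columns give $1+\varepsilon$ times the statistical risk of KRR. They asked whether the effective dimension is also a lower bound. Musco and Musco [MM17] found such columns with $\tilde O(nd_{\varepsilon\lambda})$ queries. To our knowledge, later work on approximating positive semidefinite matrices from their entries, such as [BCW20, GD25, Epp26, BEMT26], has not improved the polynomial factors in this bound.

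Fernández, Woodruff and Yasuda [FWY19] proved that $\Omega(nd/\varepsilon)$ queries are needed to approximate the KRR *coefficient vector* to relative error $\varepsilon$. That criterion does not measure prediction, and they left open the complexity of the statistical risk and of the objective value. For the objective value, standard Nyström and row sampling arguments give $\tilde O(nd/\varepsilon)$ and $\tilde O(nd+d^2/\varepsilon^2)$ queries. The ridge regression algorithms of [MW17, BCW20] concern a different penalty.

Cesa-Bianchi, Mansour and Shamir [CMS15] proved lower bounds on the training error attainable with a query budget. They suggested generalization error as a further direction.

### 1.2 Our contributions

As in [CMS15, FWY19], an algorithm outputs coefficients $\hat\alpha\in\mathbb R^n$, which define the predictor $x\mapsto\sum_i\hat\alpha_ik(x_i,x)$.

Our main result, Theorem 3.1, simulates exact KRR up to label noise. For any $\delta\in(0,1]$, it uses $O(nd_{\delta\lambda}\log n)$ queries and returns the KRR solution for the labels $z+\eta$. The noise $\eta$ has mean exactly zero, and its variance in each direction is at most $\delta^2$ times the mean squared training residual. Nothing is assumed about $K$ or $z$. The guarantee therefore controls the error at every test point, including points unlike the training data.

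This gives the first two upper bounds below, and we prove that both are tight.

| Guarantee | Nyström method | This work |
|---|---|---|
| $(1+\varepsilon)$ statistical risk | $\tilde O(nd/\varepsilon)$ | $\tilde\Theta(nd/\sqrt\varepsilon)$ (Corollary 3.2, Theorem 4.1) |
| $(1+\varepsilon)$ objective value | $\tilde O(nd/\varepsilon)$ | $\tilde\Theta(nd+d^{3/2}\sqrt{n/\varepsilon})$ (Corollary 3.2, Theorem 5.1) |
| $(1+\varepsilon)$ risk, all fitted values written out | $\tilde O(nd/\varepsilon)$ | $\Omega(nd/\varepsilon)$ (Theorem 4.1) |
| Minimax rate $n^{-1/(1+\gamma)}$ | $\tilde O(n^{(1+2\gamma)/(1+\gamma)})$ | $\Omega(n^{(1+2\gamma)/(1+\gamma)})$ (Theorem 6.1) |

*Figure 1: Kernel query complexity. All bounds are capped at $n^2$, and $\gamma$ is the capacity exponent of Section 6.*

For the risk, the precise answer is $\tilde\Theta(nd_{\sqrt\varepsilon\lambda})$. So the effective dimension is a lower bound, but at the scale $\sqrt\varepsilon\lambda$ in place of $\varepsilon\lambda$. For the objective value, $\tilde O(nd)$ queries already give relative error $d/n$.

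Our predictor, like exact KRR, takes $n$ kernel evaluations per test point. The third row shows that its coefficient vector cannot be sparse: with $s$ nonzero coefficients, all fitted values can be written out using $ns$ further queries.

### 1.3 Our techniques

The Nyström solution is also an exact KRR solution for perturbed labels. Its perturbation is systematic, and so changes the risk to first order. We replace it with a centered, evenly spread perturbation of the same size, which changes the risk only to second order. To do so, we expand the solution in a Neumann series around the Nyström approximation and estimate each product with the residual matrix by sampling entries. The key point is that giving each row a number of samples proportional to its residual diagonal entry yields one variance bound for every direction.

Several ingredients are known. Monte Carlo evaluation of Neumann series goes back to von Neumann and Ulam [FL50]; see also [LW17]. The inner product estimator is that of [CHW12]. Treating a low-rank part exactly and sampling the rest is the idea behind Hutch++ [MMMW21], and Nyström preconditioning appears in [RCR17]. Random truncation was used to debias Gaussian process solvers in [FE15, PWB+21], whose conjugate gradient methods multiply by the whole matrix.

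Our lower bounds start from the hidden partitions of [CMS15, FWY19]. These alone do not give our bounds, since an algorithm can output a good predictor without knowing its values. We add a few *hub* points whose kernel rows are known, so that any output reveals its own predictions there. The hubs are orthogonal to the hidden points and are linked to them only through intermediate *anchors*. The correct hub predictions then depend on every hidden point, yet querying a hub reveals nothing.

### 1.4 Open questions

Our upper and lower bounds differ by a logarithmic factor. The lower bounds use the dot product kernel and apply to algorithms that access the points only through kernel evaluations. It would be interesting to prove them for the Gaussian kernel, and to find an analogue of Theorem 3.1 for the logistic or hinge loss.

### 1.5 Paper outline

Section 2 fixes the model and Section 3 gives the algorithm. Sections 4 and 5 prove the lower bounds for the risk and the objective value. Section 6 treats learning from random samples.

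## 2 Preliminaries

### 2.1 Notation

We write $\|\cdot\|$ for Euclidean and operator norms, and $\preceq$ for the positive semidefinite (PSD) order. The kernel is $k(x,x')=\langle\varphi(x),\varphi(x')\rangle$, and $\Phi$ has rows $\varphi(x_i)$, so $K=\Phi\Phi^\top$. We assume $n\ge2$ and exact arithmetic.

An algorithm knows the labels and all parameters, may be randomized, and reads entries of $K$ adaptively. It never needs to read an entry twice, so we may assume that it halts within $n^2$ queries on every PSD input. Its cost on a class of inputs is its largest expected number of queries.

### 2.2 Kernel ridge regression

Given $K$, labels $z\in\mathbb R^n$ and $\lambda>0$, KRR minimizes $F(\alpha)=\|K\alpha-z\|^2+\lambda\alpha^\top K\alpha$. The solution $\alpha_{\rm opt}=(K+\lambda I)^{-1}z$ has residual $z-K\alpha_{\rm opt}=\lambda\alpha_{\rm opt}$, and
$$F(\alpha)-F(\alpha_{\rm opt})=(\alpha-\alpha_{\rm opt})^\top K(K+\lambda I)(\alpha-\alpha_{\rm opt}).\tag{2.1}$$
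For $\delta\in(0,1]$, the effective dimensions satisfy
$$d_\lambda\le d_{\delta\lambda}\le\min\{\operatorname{rank}K,\ d_\lambda/\delta\}.\tag{2.2}$$
In upper bounds on cost, $d_\mu$ stands for $\max\{1,d_\mu\}$.

#### 2.2.1 Approximate solutions

**Definition 2.1** (Risk approximation [Bac13, EM15]). Let $z=f+\xi$ with $f\in\mathbb R^n$ and $\xi\sim N(0,\sigma^2I)$. The *risk* is $\mathcal R(\hat\alpha)=\frac1n\mathbb E\|K\hat\alpha-f\|^2$, where the expectation is over $\xi$ and the algorithm's coins. An algorithm is a *$(1+\varepsilon)$-risk approximation* if $\mathcal R(\hat\alpha)\le(1+\varepsilon)\mathcal R(\alpha_{\rm opt})$ for all $f$ and $\sigma$.

**Definition 2.2** (Objective approximation). An algorithm is a *$(1+\varepsilon)$-objective approximation* if, for every $z$, we have $F(\hat\alpha)\le(1+\varepsilon)F(\alpha_{\rm opt})$ with probability at least $2/3$.

### 2.3 The Nyström approximation

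Let $P$ be the projection onto the span of the feature vectors of $s$ landmark points. The Nyström approximation $\tilde K=\Phi P\Phi^\top$ is determined by the $s$ landmark columns of $K$, and $0\preceq\tilde K\preceq K$ always holds.

**Fact 2.3** ([MM17, Theorem 7], with failure probability $n^{-5}$). Given $\mu>0$, a randomized algorithm computes a Nyström approximation such that, with probability at least $1-n^{-5}$, we have $\|K-\tilde K\|\le\mu$ and $s=O(d_\mu\log n)$. On that event it uses $O(nd_\mu\log n)$ queries and $O(nd_\mu^2\log^2n)$ operations.

If $d_\mu<1$, apply this after appending two mutually orthogonal points of squared length $\mu$ that are orthogonal to the data.

## 3 Unbiased kernel ridge regression

**Theorem 3.1** (Exact KRR up to label noise). There is an algorithm that, for every PSD matrix $K$, every $z$, every $\lambda>0$ and every $\delta\in(0,1]$, returns $\hat\alpha=(K+\lambda I)^{-1}(z+\eta)$, where
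$$\mathbb E\eta=0,\qquad \mathbb E\,\eta\eta^\top\preceq\delta^2\,\frac{\|z-K\alpha_{\rm opt}\|^2}{n}\,I.$$
In expectation it uses $O(nd_{\delta\lambda}\log n)$ queries and $O(nd_{\delta\lambda}^2\log^2n)$ operations.

**Corollary 3.2.**

(a) There is a $(1+\varepsilon)$-risk approximation of cost $O(nd_{\sqrt\varepsilon\lambda}\log n)\le O(nd_\lambda\log n/\sqrt\varepsilon)$, for every $\varepsilon\in(0,1]$.

(b) On inputs with $d_\lambda\le d$, there is a $(1+\varepsilon)$-objective approximation of cost $O((nd+d^{3/2}\sqrt{n/\varepsilon})\log n)$.

(c) In the model of Definition 2.1, let $\beta=\frac1n\|\mathbb EK\alpha_{\rm opt}-f\|^2$ be the squared bias of KRR. At every test point, and for every target value, the mean squared error of the predictor in Theorem 3.1 is at most $1+\delta^2(1+\beta/\sigma^2)$ times that of KRR.

### 3.1 Multiplying by the residual

**Lemma 3.3.** Let $\Delta$ be an $n\times n$ PSD matrix with known diagonal, let $\tau>0$, and let $u\in\mathbb R^n$. From at most $n+n\operatorname{tr}(\Delta)/\tau$ sampled entries of $\Delta$, we can form a vector $v$ with
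$$\mathbb Ev=\Delta u,\qquad \operatorname{Cov}(v)\preceq\frac{\tau\|\Delta\|\|u\|^2}{n}I.$$

*Proof.* If $u=0$, take $v=0$. If $\Delta_{ii}=0$, then row $i$ vanishes and we take $v_i=0$. For every other row, draw $\lceil n\Delta_{ii}/\tau\rceil$ independent indices $j$ with probabilities $u_j^2/\|u\|^2$. Let $v_i$ be the average of the values $\Delta_{ij}\|u\|^2/u_j$.

Each value has mean $(\Delta u)_i$ and second moment at most
$$\|u\|^2(\Delta^2)_{ii}\le\|u\|^2\|\Delta\|\Delta_{ii}.$$
Hence $\operatorname{Var}(v_i)\le\tau\|\Delta\|\|u\|^2/n$. The rows are sampled independently, so the covariance is diagonal. ∎

### 3.2 The algorithm

Replacing $K$ by $K/\lambda$ and $\alpha$ by $\lambda\alpha$, we may assume $\lambda=1$. Set $\tau=\delta/4$ and $L=\lceil3\log_2n\rceil$.

1. Compute $\tilde K$ by Fact 2.3 with $\mu=\tau$, and read the diagonal of $\Delta=K-\tilde K$. If some $\Delta_{ii}>\tau$, read all of $K$ and return $\alpha_{\rm opt}$.
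2. Let $M=(\tilde K+I)^{-1}$ and $u_0=Mz$.
3. For $\ell=0,1,\dots$, carry out the first of the following cases that applies.
   - If $\|u_\ell\|>n2^{-\ell}\|u_0\|$, stop with $T=\ell$ and $p=1$.
   - If $\ell=L$, stop with $T=L$ and $p=n^{-2}$.
   - Otherwise, let $v_\ell$ be a fresh estimate of $\Delta u_\ell$ from Lemma 3.3, and set $u_{\ell+1}=-Mv_\ell$.
4. Draw $B\sim\operatorname{Bernoulli}(p)$ and return
$$\hat\alpha=\sum_{\ell=0}^Tu_\ell-\frac Bp(K+I)^{-1}\Delta u_T.$$
This step reads all of $K$ when $B=1$, and nothing when $B=0$.

The rare steps that read the whole matrix make the guarantee exact and unconditional.

*Proof of Theorem 3.1.* If step 1 returns, then $\eta=0$. Condition on any other outcome of step 1.

**The noise is a martingale.** We have $K+I=M^{-1}+\Delta$, $M^{-1}u_0=z$ and $M^{-1}u_{\ell+1}=-v_\ell$. Therefore
$$\eta=(K+I)\hat\alpha-z=\sum_{\ell<T}(\Delta u_\ell-v_\ell)+\Big(1-\frac Bp\Big)\Delta u_T.$$
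Each term has mean zero given the past, and $T\le L$ is a stopping time. So $\mathbb E\eta=0$, and the second moments of the terms add.

The last term vanishes when $p=1$. When $p=n^{-2}$, we have $\|u_T\|\le n^{-2}\|u_0\|$ and $\mathbb E(1-B/p)^2\le n^2$. Lemma 3.3 now gives $\mathbb E\eta\eta^\top\preceq VI$, where
$$V=\frac{\tau\|\Delta\|}{n}\,\mathbb E\sum_{\ell<T}\|u_\ell\|^2+\frac{\|\Delta\|^2\|u_0\|^2}{n^2}.$$
Also $u_0=(I+M\Delta)\alpha_{\rm opt}$ and $\|M\|\le1$, so $\|u_0\|\le(1+\|\Delta\|)\|\alpha_{\rm opt}\|$.

**When Fact 2.3 succeeds.** Here $\|\Delta\|\le\tau\le1/4$. Given the past,
$$\mathbb E\|u_{\ell+1}\|^2\le\|\Delta u_\ell\|^2+\operatorname{tr}\operatorname{Cov}(v_\ell)\le2\tau^2\|u_\ell\|^2\le\tfrac18\|u_\ell\|^2.$$
Setting $u_\ell=0$ for $\ell>T$, we obtain
$$\mathbb E\|u_\ell\|^2\le8^{-\ell}\|u_0\|^2.\tag{3.1}$$
It follows that $V\le(\frac87+\frac12)\frac{25}{16}\tau^2\|\alpha_{\rm opt}\|^2/n\le3\tau^2\|\alpha_{\rm opt}\|^2/n$.

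**When Fact 2.3 fails.** The diagonal test still gives $\|\Delta\|\le\operatorname{tr}\Delta\le n\tau$, so $\|u_0\|\le n\|\alpha_{\rm opt}\|$. The stopping rule gives $\sum_{\ell<T}\|u_\ell\|^2\le\frac43n^2\|u_0\|^2$. Hence $V\le2\tau^2n^4\|\alpha_{\rm opt}\|^2$.

This case has probability at most $n^{-5}$. Averaging over step 1 gives
$$\mathbb E\eta\eta^\top\preceq\frac{5\tau^2\|\alpha_{\rm opt}\|^2}{n}I\preceq\frac{\delta^2\|z-K\alpha_{\rm opt}\|^2}{n}I.$$

**Cost.** Suppose that Fact 2.3 succeeds, and let $\lambda_i(K)$ be the eigenvalues of $K$. Since $\Delta\preceq K$ and $\Delta\preceq\tau I$,
$$\frac{\operatorname{tr}\Delta}{\tau}\le\sum_i\min\Big\{1,\frac{\lambda_i(K)}\tau\Big\}\le2d_\tau\le8d_\delta.$$
So step 3 samples $O(nd_\delta\log n)$ entries in total. Each costs one query and $O(s+\log n)$ operations. By the Woodbury identity, $M$ can be applied in $O(ns)$ operations after $O(ns^2)$ preprocessing.

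By (3.1) and Markov's inequality, we stop with $p=1$ with probability at most $\sum_{\ell\ge1}2^{-\ell}n^{-2}=n^{-2}$. Thus $\Pr(B=1)\le2n^{-2}$, and step 4 adds $O(1)$ queries and $O(n\log n)$ operations in expectation. Finally, every run takes $O(n^3\log n)$ operations, so the failure of Fact 2.3 contributes negligibly. ∎

### 3.3 Consequences

*Proof of Corollary 3.2.* Let $H=K(K+\lambda I)^{-1}$. Then
$$\mathcal R(\alpha_{\rm opt})=\beta+\frac{\sigma^2\operatorname{tr}H^2}{n},\qquad\frac1n\mathbb E\|z-K\alpha_{\rm opt}\|^2\le\beta+\sigma^2.$$

(a) We have $K\hat\alpha=K\alpha_{\rm opt}+H\eta$ and $\mathbb E[\eta\mid z]=0$. Since $\operatorname{tr}H^2\le n$,
$$\mathcal R(\hat\alpha)-\mathcal R(\alpha_{\rm opt})=\frac1n\mathbb E\|H\eta\|^2\le\delta^2(\beta+\sigma^2)\frac{\operatorname{tr}H^2}{n}\le\delta^2\mathcal R(\alpha_{\rm opt}).$$
Take $\delta=\sqrt\varepsilon$.

(b) By (2.1), $F(\hat\alpha)-F(\alpha_{\rm opt})=\eta^\top H\eta$. Its expectation is at most $\delta^2(d/n)F(\alpha_{\rm opt})$. Take $\delta^2=\min\{1,\varepsilon n/(3d)\}$, and apply Markov's inequality and (2.2).

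(c) For a test point $x$, let $h=(K+\lambda I)^{-1}(k(x_i,x))_{i\le n}$. KRR predicts $h^\top z$, which has variance $\sigma^2\|h\|^2$. Our prediction is $h^\top(z+\eta)$, which adds at most $\delta^2(\beta+\sigma^2)\|h\|^2$ to the mean squared error. ∎

## 4 Lower bound for the statistical risk

**Theorem 4.1** (Query lower bound for the risk). There is an absolute constant $\varepsilon_0>0$ such that the following hold for $0<\varepsilon\le\varepsilon_0$ and $d\ge4$.

(a) Let $d\le D\le\min\{n,d/\sqrt\varepsilon\}$. Every $(1+\varepsilon)$-risk approximation on the inputs with $d_\lambda\le d$ and $d_{\sqrt\varepsilon\lambda}\le D$ has cost $\Omega(nD)$.

(b) Let $n\ge d/\varepsilon$. Suppose that, on all inputs with $d_\lambda\le d$, an algorithm outputs $\hat f\in\mathbb R^n$ with $\frac1n\mathbb E\|\hat f-f\|^2\le(1+\varepsilon)\mathcal R(\alpha_{\rm opt})$. Then its cost is $\Omega(nd/\varepsilon)$.

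By (2.2), part (a) covers the whole range of possible values of $d_{\sqrt\varepsilon\lambda}$. The largest $D$ gives $\Omega(\min\{n^2,nd/\sqrt\varepsilon\})$.

### 4.1 Exposure lemma

All of our hard inputs have the following form. Some points are *fixed*, and each of these has either a color in $[J]=\{1,\dots,J\}$ or no color. Each remaining *free* point $i$ has a hidden color $b_i\in[J]$ and a hidden mark $t_i$ from a finite set. The color and mark determine its feature vector but do not affect its length. A free point is orthogonal to every point that does not share its color.

Call a free point *exposed* if the algorithm reads an entry joining it to another point of its color. Let $X$ be the set of exposed points, and let $N$ be the number of queries.

**Lemma 4.2** (Exposure). Fix the labels and the algorithm's coins, and suppose that the pairs $(b_i,t_i)$ are independent.

(a) Let $I$ be a set of free points such that $\Pr(b_i=j)\le p$ for all $i\in I$ and $j\in[J]$. Then $\mathbb E|X\cap I|\le4p\,\mathbb EN$.

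(b) Condition on all the colors. Then the event $i\in X$ is independent of $t_i$. The set $X$ and the marks on $X$ determine the output. Given these, the other marks are independent and their laws are unchanged.

*Proof.* (a) Fix $i\in I$ and condition on all the other points. Consider the *reference run*, in which point $i$ is replaced by a vector of the same length that is orthogonal to all the others. Suppose that this run makes $q$ off-diagonal queries involving $i$.

The true run agrees with the reference run until one of these $q$ partners has color $b_i$. So $\Pr(i\in X)\le\min\{1,pq\}$. Moreover, the true run makes the $\ell$th of these queries with probability at least $1-(\ell-1)p$. If $N_i$ counts its queries involving $i$, then
$$\mathbb EN_i\ge\int_0^q(1-px)_+\,dx\ge\tfrac12\min\{q,1/p\}.$$
Thus $\Pr(i\in X)\le2p\,\mathbb EN_i$. Remove the conditioning and use $\sum_iN_i\le2N$.

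(b) The mark $t_i$ affects no answer before the query that exposes $i$, which proves the first claim. Next, suppose that two mark vectors agree on the set exposed by the first. By induction on the queries, they give identical runs. So each nonempty event $\{X=A,\ t_A=a\}$ equals the event $\{t_A=a\}$, and the output is constant on it. The remaining claims follow. ∎

### 4.2 The construction

**Definition 4.3** (Hard input distribution). Let $r$ divide $J$, let $J+r\le n/2$, and let $0<\delta\le r/J$. Put $m=n-J-r$ and $\kappa^2=\delta J/m\le1$. Fix a map $g:[J]\to[r]$ whose fibers have size $J/r$, and an orthonormal basis $e_1,\dots,e_J,h_1,\dots,h_r$. The rows of $\Phi$ are:

- $r$ fixed, colorless *hubs* $h_1,\dots,h_r$;
- $J$ fixed *anchors* $\sqrt\delta\,e_j+\sqrt{r/J}\,h_{g(j)}$, where anchor $j$ has color $j$;
- $m$ free points $\kappa t_ie_{b_i}$, with independent uniform $b_i\in[J]$ and $t_i\in\{\pm1\}$.

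Take $\lambda=\sigma=1$, $f=\Phi w$ and $z=f+\xi$, where $w$ and $\xi$ are independent standard Gaussian vectors.

This is a Gaussian process model for which $\lambda$ is tuned correctly. Every input drawn from it satisfies
$$d_1\le\operatorname{tr}K=2r+2\delta J\le4r,\qquad\operatorname{rank}K\le2J.\tag{4.1}$$
Write $\Phi^\top\alpha_{\rm opt}=(u,v)$, with $u\in\mathbb R^J$ and $v\in\mathbb R^r$. The vector $v$ lists the KRR predictions at the hubs.

### 4.3 Hardness

**Lemma 4.4.** There is an absolute constant $c\in(0,1)$ with the following property. If an algorithm makes at most $cnJ$ queries in expectation under Definition 4.3, then any estimates $\hat u,\hat v$ that it outputs satisfy
$$\Pr\big(\|\hat v-v\|^2\ge c\delta^2r\big)\ge c,\qquad\Pr\big(\|\hat u-u\|^2\ge c\delta J\big)\ge c.$$

*Proof.* **The influence of one sign.** We have $(u,v)=A^{-1}\Phi^\top z$, where $A=\Phi^\top\Phi+I$ does not depend on the signs. Let $m_j$ be the number of free points of color $j$. The nonzero entries of the symmetric matrix $A$ are
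$$A(e_j,e_j)=a_j:=1+\delta+\kappa^2m_j,\qquad A(e_j,h_{g(j)})=\rho:=\sqrt{\delta r/J},\qquad A(h_l,h_l)=3.$$
Solving $Ax=e_j$ gives
$$\langle x,h_{g(j)}\rangle=\frac{-\rho}{a_j\big(3-\rho^2\sum_{j':g(j')=g(j)}a_{j'}^{-1}\big)},\qquad\langle x,e_j\rangle=\frac{1-\rho\langle x,h_{g(j)}\rangle}{a_j}.$$
The factor in parentheses lies in $[2,3]$. So these coordinates have magnitudes at least $\rho/(3a_j)$ and $1/a_j$.

For fixed labels and colors, $(u,v)$ is an affine function of the signs, and the coefficient of $t_i$ is $\kappa z_iA^{-1}e_{b_i}$. Its two parts $y_i^u$ and $y_i^v$ therefore satisfy
$$\|y_i^u\|^2\ge\frac{\delta J}{m}\cdot\frac{z_i^2}{a_{b_i}^2},\qquad\|y_i^v\|^2\ge\frac{\delta^2r}{m}\cdot\frac{z_i^2}{9a_{b_i}^2}.\tag{4.2}$$

**Many signs stay hidden.** Let $\theta_j=\kappa\langle w,e_j\rangle$, so that $z_i=t_i\theta_{b_i}+\xi_i\sim N(0,1+\kappa^2)$. Call a free point $i$ *typical* if
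$$\tfrac1{10}\le|z_i|\le5,\qquad|\theta_{b_i}|\le5,\qquad\|\theta\|^2\le25J,\qquad a_{b_i}\le50.$$
We have $\mathbb Ea_{b_i}\le2+\kappa^2(1+m/J)\le4$. By the Gaussian density bound and Markov's inequality, the four conditions fail with probabilities at most $0.16$, $0.04$, $0.04$ and $0.08$. So the expected number of typical points is at least $2m/3$.

Given $(w,z)$, the pairs $(b_i,t_i)$ are independent, with
$$\Pr(b_i=j,\ t_i=t\mid w,z)\ \propto\ \exp(tz_i\theta_j-\theta_j^2/2).\tag{4.3}$$
The weight $\cosh(z_i\theta_j)e^{-\theta_j^2/2}$ of color $j$ is at most $e^{z_i^2/2}$. By Jensen's inequality, these weights sum to at least $Je^{-\|\theta\|^2/(2J)}$. Hence each color has probability at most $e^{25}/J$ whenever $|z_i|\le5$ and $\|\theta\|^2\le25J$.

Apply Lemma 4.2(a), conditionally on $(w,z)$ and the coins, to the points meeting these two conditions. The expected number of exposed typical points is at most $4e^{25}cn$, which is at most $m/6$ for small $c$. The set $U$ of unexposed typical points thus has $\mathbb E|U|\ge m/2$, and so $\Pr(|U|\ge m/4)\ge1/3$.

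**Anticoncentration.** Condition on $w$, $z$, the coins, the colors, $X$ and the signs outside $U$, and suppose that $|U|\ge m/4$. By Lemma 4.2(b), the output is now fixed and the signs in $U$ are independent. By (4.3), each of these signs takes either value with probability at least $p_0=1/(1+e^{50})$.

Draw independent copies $\tilde t_i$ of these signs, and let $\tilde v$ be the resulting value of $v$. Put $s_i=t_i-\tilde t_i$ and
$$Y=v-\tilde v=\sum_{i\in U}s_iy_i^v.$$
The $s_i$ are independent and symmetric, with $\mathbb Es_i^2\ge4p_0$ and $\mathbb Es_i^4=4\mathbb Es_i^2\le(\mathbb Es_i^2)^2/p_0$. By (4.2), $\mathbb E\|Y\|^2=\Omega(\delta^2r)$. Expanding the fourth moment gives
$$\mathbb E\|Y\|^4\le(3+1/p_0)(\mathbb E\|Y\|^2)^2.$$
By the Paley–Zygmund inequality, $\|Y\|^2=\Omega(\delta^2r)$ with probability $\Omega(1)$.

The fixed vector $\hat v$ is at distance at least $\|Y\|/2$ from one of $v$ and $\tilde v$, and these two have the same conditional law. This proves the first bound for small $c$. The same argument with $y_i^u$ proves the second. ∎

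*Proof of Theorem 4.1.* Let $\varepsilon_0=c^2/17$ and $r=\lfloor d/4\rfloor$. Under Definition 4.3, the conditional law of $f$ given $(\Phi,z)$ has mean $K\alpha_{\rm opt}$ and covariance $K(K+I)^{-1}$. So any $\hat f$ determined by $\Phi$, $z$ and the coins satisfies
$$\mathbb E\|\hat f-f\|^2=\mathbb E\|K\alpha_{\rm opt}-f\|^2+\mathbb E\|\hat f-K\alpha_{\rm opt}\|^2,$$
and the first term on the right equals $\mathbb Ed_1\le4r$. Averaging the assumed guarantee over the distribution gives
$$\mathbb E\|\hat f-K\alpha_{\rm opt}\|^2\le4\varepsilon r,\tag{4.4}$$
where $\hat f=K\hat\alpha$ in part (a).

(a) Take $\delta=3\sqrt\varepsilon/c\le1$ and $J=r\lfloor\min\{D/(4r),1/\delta\}\rfloor$. Then $J=\Omega(D)$ and $r\le J\le D/4$. So the parameters are admissible, and by (4.1) the inputs lie in the required class.

The hub rows of $K$ are fixed. The algorithm can therefore compute the hub coordinates $\hat v$ of $K\hat\alpha$ without further queries. If its cost were at most $cnJ$, Lemma 4.4 would give $\mathbb E\|\hat v-v\|^2\ge c^2\delta^2r=9\varepsilon r$. This contradicts (4.4).

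(b) Take $\delta=17\varepsilon/c^2\le1$ and $J=r\lfloor1/\delta\rfloor$. Then $J=\Omega(d/\varepsilon)$, $J\le n/4$ and $\delta J\ge r/2$. Let $\hat v$ and $\hat y$ be the hub and anchor coordinates of $\hat f$, and set
$$\hat u_j=\big(\hat y_j-\sqrt{r/J}\,\hat v_{g(j)}\big)/\sqrt\delta.$$
The same formula recovers $u$ from $K\alpha_{\rm opt}$, so $\delta\|\hat u-u\|^2\le2\|\hat f-K\alpha_{\rm opt}\|^2$. By (4.4), the left side has expectation at most $8\varepsilon r$. If the cost were at most $cnJ$, Lemma 4.4 would make this expectation at least $c^2\delta^2J\ge8.5\,\varepsilon r$, a contradiction. ∎

## 5 Lower bound for the objective value

**Theorem 5.1** (Query lower bound for the objective). Let $16\le d\le n$ and $0<\varepsilon\le1$. Every $(1+\varepsilon)$-objective approximation on the inputs with $d_\lambda\le d$ has cost
$$\Omega\Big(\min\big\{n^2,\ nd+d^{3/2}\sqrt{n/\varepsilon}\big\}\Big).$$

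*Proof.* Let $Q$ be the cost. We prove the two terms separately.

**The term $nd$.** We adapt the planted point of [FWY19, Section 4.1]. Let $J=\lfloor d/2\rfloor\ge8$. Take fixed points $e_1,\dots,e_J$ and $m=n-J$ free points $e_{b_i}$ with independent uniform colors. Let $z$ be the all-ones vector and let $\lambda=1/(200n)$. Choose a free index $i$ uniformly, and form the *planted* input by replacing point $i$ with $e_{J+1}$.

Both inputs have rank at most $d$ and optimal value at most $\lambda(J+1)\le1/200$. On either input, a successful output therefore has all its fitted values within $1/10$ of $1$.

Run the algorithm on both inputs with the same coins. Its output $\alpha'$ on the planted input does not depend on $b_i$, and $\alpha'_i\ge9/10$ with probability at least $2/3$. In that case $\alpha'$ is successful on the original input for at most one value of $b_i$. Indeed, moving point $i$ away from color $j$ changes the fitted value at $e_j$ by $\alpha'_i$.

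The two runs agree unless $i$ is exposed. By Lemma 4.2(a), the success probability on the original input is at most
$$\frac13+\frac1J+\frac{4Q}{mJ}.$$
This must be at least $2/3$, so $Q=\Omega(nd)$.

**The term depending on $\varepsilon$.** Let $r=\lfloor d/4\rfloor$ and $\delta=(9/c)\sqrt{\varepsilon n/r}$, with $c$ as in Lemma 4.4. If $\delta>1$, then $d^{3/2}\sqrt{n/\varepsilon}=O(nd)$ and we are done. Otherwise, use Definition 4.3 with $J=r\lfloor\min\{n/(4r),1/\delta\}\rfloor$.

By (2.1), a successful run yields hub predictions with $\|\hat v-v\|^2\le\varepsilon F(\alpha_{\rm opt})\le\varepsilon\|z\|^2$. Repeat the algorithm a constant number of times. Select the estimate that is the center of the smallest ball containing a strict majority of the estimates. With probability at least $1-c/4$, a strict majority of the runs succeed, and then the selected estimate has $\|\hat v-v\|^2\le9\varepsilon\|z\|^2$.

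Since $\mathbb E\|z\|^2=n+\operatorname{tr}K\le2n$, we have $\|z\|^2\le8n/c$ with probability at least $1-c/4$. So with probability at least $1-c/2$,
$$\|\hat v-v\|^2\le72\varepsilon n/c<c\delta^2r.$$
Lemma 4.4 now forces $Q=\Omega(nJ)=\Omega(\min\{n^2,d^{3/2}\sqrt{n/\varepsilon}\})$. ∎

## 6 Learning rates under a query budget

Theorem 4.1 concerns risk close to that of KRR. We now show that the effective dimension is also needed merely to learn at the optimal rate.

Fix $\gamma\in(0,1]$ and let $\Sigma=\mathbb E\,\varphi(x)\varphi(x)^\top$. Let $\mathcal P_\gamma$ consist of the kernels and distributions of $(x,z)$ that satisfy the following standard assumptions [CD07, RCR15]:

- $k(x,x)\le1$ and $|z|\le1$;
- $\mathbb E[z\mid x]=\langle w,\varphi(x)\rangle$ for some $w$ with $\|w\|\le1$;
- $\operatorname{tr}\Sigma(\Sigma+\mu I)^{-1}\le\mu^{-\gamma}$ for all $\mu>0$.

A learner sees the labels of $n$ independent samples, makes at most $Q$ queries in expectation, and outputs $\hat\alpha$. Its *excess risk* is $\mathbb E\langle\Phi^\top\hat\alpha-w,\varphi(x)\rangle^2$, where $x$ is a fresh point.

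**Theorem 6.1** (Minimax rate with $Q$ queries). For $n,Q\ge2$, the minimax excess risk $\mathcal E$ over $\mathcal P_\gamma$ satisfies
$$n^{-\frac1{1+\gamma}}+Q^{-\frac1{1+2\gamma}}\ \lesssim\ \mathcal E\ \lesssim\ n^{-\frac1{1+\gamma}}+(Q/\log Q)^{-\frac1{1+2\gamma}},$$
with constants depending only on $\gamma$.

The optimal rate thus needs $\Omega(n\cdot n^{\gamma/(1+\gamma)})$ queries, which is $n$ times the effective dimension at the optimal regularization. For $\gamma=1$, the $\tilde O(n^{3/2})$ kernel evaluations of FALKON [RCR17] are optimal up to logarithms. The new part of the theorem is the lower bound in $Q$.

### 6.1 The construction

When $\Sigma$ has a flat spectrum, a multiple of the label vector is a good choice of $\hat\alpha$ and needs no queries. We rule this out by giving each color two eigenvalues that require different multiples.

**Definition 6.2** (Hard input distribution for learning). For an integer $J\ge1$, define $\rho,a>0$ by $3\rho^2=(2J)^{1-1/\gamma}$ and $16a^2=(2J)^{-1/\gamma}$. Draw $\theta,\theta'$ independently and uniformly from $\{\pm1\}^J$. A point $x=(b,t,t')$ is uniform on $[J]\times\{\pm1\}^2$, with color $b$ and mark $(t,t')$. With orthonormal vectors $e_j,e'_j$, set
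$$\varphi(x)=\rho\,(te_b+\sqrt2\,t'e'_b),\qquad z\in\{\pm1\},\qquad\mathbb E[z\mid x]=a(t\theta_b+t'\theta'_b).$$

Here $k(x,x)=3\rho^2\le1$, and $w=(a/\rho)(\theta,\theta'/\sqrt2)$ has $\|w\|^2=9/64$. Moreover,
$$\operatorname{tr}\Sigma(\Sigma+\mu I)^{-1}\le\min\{2J,3\rho^2/\mu\}\le(2J)^{1-\gamma}(3\rho^2/\mu)^\gamma=\mu^{-\gamma}.$$
So every choice of $\theta,\theta'$ gives a member of $\mathcal P_\gamma$.

### 6.2 Proof of the lower bound

Given $\theta,\theta'$, the colors and labels are independent and uniform. Given these as well, the mark of point $i$ has law
$$p_i(t,t')=\tfrac14\big(1+az_i(t\theta_{b_i}+t'\theta'_{b_i})\big).\tag{6.1}$$
By Lemma 4.2(a), $\mathbb E|X|\le\min\{n,4Q/J\}$. Let $G$ consist of the coins, the labels, the colors, $X$ and the marks on $X$. It determines $\hat\alpha$.

**Information in the exposed points.** Compare the law of $G$ given $\theta,\theta'$ with its law when the marks are uniform. By the proof of Lemma 4.2(b), the likelihood ratio is $\prod_{i\in X}4p_i(t_i,t'_i)$. The event $i\in X$ is conditionally independent of the mark of $i$. The relative entropy of $p_i$ from the uniform law is at most its chi-squared divergence, which is $2a^2$. Hence the mutual information satisfies $I(\theta,\theta';G)\le2a^2\mathbb E|X|$.

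Let $\nu_j=\mathbb E[\theta_j\mid G]$ and $\nu'_j=\mathbb E[\theta'_j\mid G]$. The $2J$ signs are independent, so Pinsker's inequality gives
$$\sum_j\mathbb E(\nu_j^2+\nu_j'^2)\le2I(\theta,\theta';G)\le4a^2\mathbb E|X|.\tag{6.2}$$

**The unexposed points.** The prediction at $(j,t,t')$ is $A_jt+A'_jt'$, where
$$A_j=\rho^2\sum_{i:b_i=j}\hat\alpha_it_i,\qquad A'_j=2\rho^2\sum_{i:b_i=j}\hat\alpha_it'_i.$$
So the excess risk, averaged over $\theta,\theta'$, is $\frac1J\sum_j\mathbb E[(A_j-a\theta_j)^2+(A'_j-a\theta'_j)^2]$.

Condition on $(G,\theta,\theta')$. By (6.1) and Lemma 4.2(b), an unexposed point of color $j$ has $\mathbb Et_i=az_i\theta_j$ and $\mathbb Et'_i=az_i\theta'_j$. Put $h_j=\rho^2\sum_{i\notin X,\,b_i=j}\hat\alpha_iz_i$. The conditional means of $A_j$ and $A'_j$ are then
$$B_j+ah_j\theta_j\qquad\text{and}\qquad B'_j+2ah_j\theta'_j,$$
where $B_j$, $B'_j$ and $h_j$ are determined by $G$. By Jensen's inequality,
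$$\begin{aligned}\mathbb E\big[(A_j-a\theta_j)^2+(A'_j-a\theta'_j)^2\mid G\big]&\ge a^2(h_j-1)^2(1-\nu_j^2)+a^2(2h_j-1)^2(1-\nu_j'^2)\\&\ge\frac{a^2}5(1-\nu_j^2-\nu_j'^2).\end{aligned}$$
The last step uses $(h-1)^2+(2h-1)^2\ge1/5$. By (6.2), the excess risk is at least $\frac{a^2}5(1-4a^2\mathbb E|X|/J)$.

Choose the least $J$ for which $J/(8a^2)=(2J)^{1+1/\gamma}$ is at least $\min\{n,4Q/J\}$. Then $J=O(\min\{n^{\gamma/(1+\gamma)},Q^{\gamma/(1+2\gamma)}\})$, and the excess risk is at least $a^2/10=\Omega(J^{-1/\gamma})$. ∎

### 6.3 Proof of the upper bound

We apply the Nyström analysis of [RCR15] to a subsample. Keep $m\le n$ points and set $\mu=m^{-1/(1+\gamma)}$. Apply Fact 2.3 to these points with parameter $m\mu$, obtaining a projection $P$. Output the minimizer $\hat w$ of $\frac1m\|\Phi w'-z\|^2+\mu\|w'\|^2$ over the range of $P$. It can be computed from the landmark columns.

Let $\hat\Sigma=\Phi^\top\Phi/m$. By concavity, $\mathbb Ed_{m\mu}\le\mu^{-\gamma}$, so the cost is $O(m^{(1+2\gamma)/(1+\gamma)}\log m)$. With $S=P\hat\Sigma P+\mu I$ and $\xi=z-\Phi w$,
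$$S^{1/2}(\hat w-Pw)=S^{-1/2}\Big(-\mu Pw+P\hat\Sigma(I-P)w+\tfrac1mP\Phi^\top\xi\Big).$$

When Fact 2.3 succeeds, $\|\Phi(I-P)\|^2\le m\mu$. Since $\|S^{-1/2}P\Phi^\top\|^2\le m$, the first two terms each have norm at most $\sqrt\mu$. Given the points and $P$, the entries of $\xi$ are independent and centered with variance at most $1$. So the third term has expected squared norm at most $\mathbb Ed_{m\mu}/m\le\mu$. Also $\|(\hat\Sigma+\mu I)^{1/2}(I-P)w\|^2\le2\mu$. Together, these bounds show that $\|(\hat\Sigma+\mu I)^{1/2}(\hat w-w)\|^2$ has expectation $O(\mu)$ on this event.

By the matrix Bernstein inequality with intrinsic dimension [Tro15, Chapter 7], $\Sigma\preceq2(\hat\Sigma+\mu I)$ except with probability $O(\mu^{-1})e^{-\Omega(m\mu)}=O(m^{-2})$. We always have $\|\hat w\|^2\le1/\mu\le m$, so the two failure events contribute $O(1/m)$. The excess risk is therefore $O(\mu)$.

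Take the largest $m\le n$ that the budget allows, or output zero if no $m\ge2$ is allowed. This completes the proof of Theorem 6.1. ∎
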